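\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\textbf{NNLO BFKL Eigenvalue at Arbitrary Conformal Spin\\ and Alternation of Harmonic Sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find a single expression for the three-loop (NNLO) color singlet BFKL eigenvalue of planar $\mathcal N=4$ SYM in which the conformal spin $n$ is a free complex parameter. It consists of a few products of harmonic sums with at most one negative index and one absolutely convergent double series. We prove that it equals the eigenvalue at every odd $n$, and that it is the only continuation of these values with polynomial growth. No closed formula was known for general even $n$. Our expression supplies one, provided the eigenvalue is analytic in the spin, as it is taken to be in the Quantum Spectral Curve. Although only odd spins enter the derivation, it reproduces the known collinear poles and intercept at $n=0$. The double series raises the alternation: the residue of the collinear pole contains $8S_{-2,-2}(n)$. The rule of maximal alternation one therefore fails already at three loops, once the dependence on the spin is included.
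\end{abstract}

\section{Introduction}

The Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation~\cite{BFKL} governs the high energy limit of gauge theory amplitudes. By conformal symmetry~\cite{Lipatov} its color singlet eigenvalue depends on a continuous variable $\nu$ and on the conformal spin $n$. In $\mathcal N=4$ SYM the leading (LO) and next-to-leading (NLO) orders are known as functions of both variables~\cite{NLO}.

At the next order (NNLO) the planar eigenvalue was found for $n=0$ by Gromov, Levkovich-Maslyuk and Sizov~\cite{GLS} and by Velizhanin~\cite{V3}. Alfimov, Gromov and Sizov~\cite{AGS} extended the Quantum Spectral Curve to continuous $n$ and obtained the intercept, which is the value at $\nu=0$. Caron-Huot and Herranen~\cite{CH} computed the three-loop kernel. It can be projected on one spin at a time, but they found no compact formula for the spin dependence.

These results prompted a search for the underlying space of functions. Prygarin~\cite{P} proposed that the singlet eigenvalue is built at every order from harmonic sums of \textit{alternation} at most one, that is, with at most one negative index. A three-loop ansatz made of products of such sums was studied in Ref.~\cite{JP}. At four loops Velizhanin's reconstruction for $n=0$ requires sums of a new type~\cite{V4}.

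The closest results to ours are two recent papers. Prygarin and Madjuogang Sandeu~\cite{PS} derived a closed form of the NNLO eigenvalue at odd $n$. It contains a Mellin transform and a sum of $n$ terms, and it is not defined at other spins. With Shekh Yusuf~\cite{PYS} they introduced a wave equation that connects neighboring odd spins and computed the leading pole of its source. From this pole they showed that the eigenvalue is not a finite sum of products of functions of one variable. The function that replaces such a sum remained unknown, as did a formula for general even spin.

In this paper we find the complete source of the wave equation and solve it. The result is eq.~(\ref{main}). Its derivation at odd spin uses the closed form of Ref.~\cite{PS} and the M\"obius invariance of the kernel~\cite{CH}. Its identification with the eigenvalue at even $n\ge2$ needs one further input, analyticity in the conformal spin, which we state precisely and test but do not derive. The conclusion about alternation is independent of that input.

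\section{Harmonic Sums and NNLO BFKL Eigenvalue}

We use the symmetric energy scale and the normalization of Ref.~\cite{PS},
\begin{equation}
\omega=4g^2\left(\chi_0+g^2\chi_1+g^4\chi_2+\dots\right),\qquad g^2=\frac{g_{YM}^2N_c}{16\pi^2}.
\end{equation}
The eigenvalue is a symmetric function of
\begin{equation}
z=\frac{n-1}{2}+i\nu,\qquad z'=\frac{n-1}{2}-i\nu ,
\end{equation}
so that $n=z+z'+1$ and $\Delta\equiv 2i\nu=z-z'$. A prime on a function always means that it is evaluated at $z'$. For example, $\chi_0=-S_1-S_1'$. We write $\zeta_a=\zeta(a)$.

\subsection{Harmonic Sums of Alternation One}

At integer argument the harmonic sums are~\cite{Verm}
\begin{equation}
S_{a,b,\dots}(m)=\sum_{j=1}^m\frac{(\mathrm{sign}\,a)^j}{j^{|a|}}\,S_{b,\dots}(j).
\end{equation}
For $a>0$ we continue $S_a$ by polygamma functions. For the alternating sums we put $\mathcal A[f](z)=\sum_{j\ge1}(-1)^{j-1}f(z+j)$ and define
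\begin{equation}\label{phidef}
\sigma=\varphi_0=\mathcal A[z^{-2}],\qquad \sigma_4=\mathcal A[z^{-4}],\qquad
\varphi_k=\mathcal A\!\left[\frac{\varphi_{k-1}(z)-\varphi_{k-1}(z-1)}{z}\right].
\end{equation}
These functions are meromorphic, with poles at the negative integers, and are $O(|z|^{-2})$ in any right half-plane. They obey $\mathcal A[f](z)+\mathcal A[f](z-1)=f(z)$. At integer $m\ge0$ this gives
\begin{equation}\label{integer}
(-1)^m\sigma=S_{-2}+\tfrac12\zeta_2,\qquad
(-1)^m\varphi_1=2S_{1,-2}-S_{-3}+\zeta_2S_1-\tfrac12\zeta_3 .
\end{equation}
Each further step in $k$ adds an outer summation of constant sign, so every $\varphi_k$ has alternation one. Such combinations are familiar as reciprocity respecting sums~\cite{RR}.

We use the notation
\begin{equation}
X=z(z+1),\qquad x=\frac1X,\qquad r=\frac1z+\frac1{z+1},
\end{equation}
together with $\delta f=f(z+1)-f(z-1)$ and $\bar f=\frac12[f(z+1)+f(z-1)]$. Then $\delta(fg)=\bar f\,\delta g+\bar g\,\delta f$, and the recursions give
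\begin{equation}\label{diff}
\begin{aligned}
&\bar S_1=S_1-\tfrac12x, && \bar\sigma=x+\tfrac12x^2-\sigma,\\
&\delta S_1=r, && \delta S_3=r(x+x^2),\\
&\delta\sigma=-rx, && \delta\sigma_4=-r(2x^2+x^3),\\
&\delta\varphi_1=r(2\bar\sigma-x), && \delta\varphi_2=r(2\bar\varphi_1+x^2).
\end{aligned}
\end{equation}

We also need expansions at the poles. Throughout, $u=1/\epsilon$. The tabulated alternating Euler sums~\cite{Verm} give $\varphi_1(\epsilon)=-\frac12\zeta_3+2\zeta_4\epsilon+\dots$ and $\varphi_2(0)=\frac12\zeta_4$. One step of the recursion yields, at $z=-1+\epsilon$,
\begin{equation}\label{pole0}
\begin{aligned}
\sigma&=u^2-\tfrac12\zeta_2+\tfrac32\zeta_3\epsilon-\tfrac{21}8\zeta_4\epsilon^2+\dots,\\
\varphi_1&=-u^3+\zeta_2u-\tfrac52\zeta_3+\tfrac{13}4\zeta_4\epsilon+\dots,\\
\varphi_2&=u^4-\zeta_2u^2+2\zeta_3u-\tfrac74\zeta_4+\dots,\\
\varphi_3&=-u^5+\zeta_2u^3-2\zeta_3u^2+\tfrac94\zeta_4u+\dots .
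\end{aligned}
\end{equation}
The functions $\Phi_k(\ell)=(-1)^\ell\varphi_k(-1-\ell+\epsilon)$ obey
\[
\Phi_k(\ell)-\Phi_k(\ell-1)=\frac{\Phi_{k-1}(\ell)+\Phi_{k-1}(\ell-1)}{\ell-\epsilon}.
\]
With $s_{a,\dots}=S_{a,\dots}(\ell)$, induction on $\ell$ gives at $z=-1-\ell+\epsilon$
\begin{equation}\label{polel}
\begin{aligned}
S_1&=-u+s_1+(s_2+\zeta_2)\epsilon+(s_3-\zeta_3)\epsilon^2+\dots,\\
S_3&=-u^3+s_3+\dots,\qquad (-1)^\ell\sigma_4=u^4+O(1),\\
\Phi_0&=u^2+s_{-2}-\tfrac12\zeta_2+(2s_{-3}+\tfrac32\zeta_3)\epsilon+\dots,\\
\Phi_1&=-u^3+2s_1u^2+(2s_2+\zeta_2)u
 +2s_3+2s_{1,-2}-s_{-3}-\zeta_2s_1-\tfrac52\zeta_3+\dots,\\
\Phi_2&=u^4-2s_1u^3+(2s_1^2-2s_2-\zeta_2)u^2
 +(4s_1s_2-2s_3+2\zeta_2s_1+2\zeta_3)u+\dots,\\
\Phi_3&=-u^5+2s_1u^4+(2s_2-2s_1^2+\zeta_2)u^3\\
&\quad+(\tfrac43s_1^3-4s_1s_2+\tfrac83s_3-2\zeta_2s_1-2\zeta_3)u^2+\dots .
\end{aligned}
\end{equation}

\subsection{NNLO BFKL Eigenvalue through Harmonic Sums}

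In this notation the known NLO eigenvalue~\cite{NLO} reads
\begin{equation}\label{nlo}
\tfrac12\chi_1=\zeta_3-\zeta_2\chi_0+S_3+S_3'+\varphi_1+\varphi_1'+\chi_0(\sigma+\sigma').
\end{equation}
Our result for the next order is $\chi_2=8\mathcal X$, where
\begin{equation}\label{main}
\boxed{\;\mathcal X=B+F(z,z')+F(z',z)+U(z,z')\;}
\end{equation}
and
\begin{align}
B&=-\zeta_2\zeta_3-3\zeta_5+\tfrac{11}4\zeta_4\chi_0-S_5-S_5',\\
F(z,z')&=-3\varphi_3-2\chi_0\varphi_2-\left(\tfrac12\chi_0^2+\zeta_2\right)\varphi_1-\tfrac12\chi_0\sigma_4
+(S_3+S_3'-\zeta_2\chi_0)\,\sigma,\label{F}\\
U(z,z')&=\sum_{j,j'=0}^\infty J(z+1+2j,\;z'+1+2j'),\label{U}\\
J(z,z')&=rr'\left[2\bar\chi_0\,\frac{X\bar\sigma-X'\bar\sigma'}{X-X'}-\frac{xx'}2\,(x+x'+4)\right].\label{J}
\end{align}
Here $\bar\chi_0=-\bar S_1-\bar S_1'$. We first collect the properties of $\mathcal X$ that the proof requires.

\textit{Convergence and growth.} For $\mathrm{Re}\,z>-\frac12$ we have
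\[
\sigma=\int_0^\infty \frac{t\,e^{-(z+1/2)t}}{2\cosh(t/2)}\,dt .
\]
Inserting the Fourier representation of $1/\cosh(t/2)$ gives $\sigma=\int d\varrho/(X+Y)$, with $Y=y^2+\frac14$ and $d\varrho=\pi y\sinh(\pi y)\cosh^{-2}(\pi y)\,dy$ on $y>0$. Hence
\begin{equation}\label{spectral}
\frac{X\bar\sigma-X'\bar\sigma'}{X-X'}=-\frac{xx'}2-\int\frac{Y\,d\varrho}{(X+Y)(X'+Y)} .
\end{equation}
When $\mathrm{Re}\,z$ and $\mathrm{Re}\,z'$ exceed a positive constant, $|X+Y|^{-1}\le C(1+y)^2|z|^{-2}$. Therefore $|J|\le C|zz'|^{-3}\ln(2+|z|+|z'|)$. The series $U$ converges absolutely, and $\mathcal X$ is holomorphic with logarithmic growth for $\mathrm{Re}\,z,\mathrm{Re}\,z'>-1$. By eq.~(\ref{spectral}), $U$ is a single integral of products of functions of one variable. This integral replaces the finite sum of products excluded in Ref.~\cite{PYS}.

Now fix $n\ge0$ and let $\mathrm{Re}\,z\le-\frac12$. Only $O(|z|)$ rows $j$ of eq.~(\ref{U}) have $\mathrm{Re}(z+1+2j)<\frac14$ and fall outside this estimate. In each of them $|X-X'|$ grows at least like $(1+j')^2$, so the row converges. It follows that at fixed $n$ the function $\mathcal X-B$ has the following properties:
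\begin{itemize}
\item[(i)] it is meromorphic, with poles of order at most five, located only at negative integer $z$ or $z'$;
\item[(ii)] it is polynomially bounded away from the integers, and tends to zero as $|\mathrm{Im}\,z|\to\infty$ in every vertical strip.
\end{itemize}

\textit{Wave equation.} The wave operator of Ref.~\cite{PYS} is
\[
\Box f=\delta\delta'f=\sum_{s,t=\pm1}st\,f(z+s,z'+t).
\]
A bar on a function of two variables denotes the average over the same four points. Since $\Box B=0$ and $\Box U=J$, eq.~(\ref{diff}) gives
\begin{equation}\label{wave}
\begin{aligned}
\frac{\Box\mathcal X}{rr'}={}&3\bar\varphi_1+3\bar\varphi_1'
+\bar\chi_0\Big[3\bar\sigma+3\bar\sigma'-x-x'+\frac{X+X'}{X-X'}(\bar\sigma-\bar\sigma')\Big]\\
&+x^2+x'^2-4xx'-\tfrac12(x+x')^3-\zeta_2(x+x').
\end{aligned}
\end{equation}

\textit{Poles.} Put $L=S_1(z')$ and $\Lambda=L-s_1$. Substituting eq.~(\ref{polel}) in eq.~(\ref{F}) at fixed $z'$ gives
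\begin{equation}\label{Fpole}
\begin{aligned}
(-1)^\ell F(z,z')={}&\tfrac32\Lambda u^4+\left[\tfrac12\Lambda^2-\tfrac32s_2-s_{-2}+\tfrac12\zeta_2\right]u^3\\
&+\big[S_3'+\tfrac14\zeta_3+\zeta_2(L-\tfrac12s_1)-s_1\Lambda^2-s_2\Lambda\\
&\qquad-\tfrac52s_3-s_{1,-2}-\tfrac32s_{-3}\big]u^2+O(u).
\end{aligned}
\end{equation}
For $\ell=0$, eq.~(\ref{pole0}) supplies the next term, $(-\frac12\zeta_2L^2+\frac12\zeta_3L+\frac{43}{16}\zeta_4)u$. The polar part of $F(z',z)$ at the same point is
\[
-\sigma'u^3-\tfrac12\varphi_1'u^2+(L\varphi_1'-2\varphi_2'-\tfrac12\sigma_4'-\zeta_2\sigma')u .
\]
In $U$ only the row $j=0$ is singular there, and
\begin{align*}
J(\epsilon,z')=r'\big[&-x'u^3+(\bar\sigma'+x'\bar S_1'-2x'-x'^2)u^2\\
&+(2\bar S_1'\sigma'-x'\sigma'+\tfrac32\zeta_2x')u\big]+O(1).
\end{align*}
To sum this row we introduce
\[
\theta(z)=\sum_{j\ge1}\left[\frac{S_1(z+j)}{(z+j)^3}-\frac1{2(z+j)^4}\right],
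\qquad \delta\theta=-r\left[(x+x^2)\bar S_1-\tfrac12x^2\right].
\]
At integer argument $\theta=\frac34\zeta_4-S_{3,1}+\frac12S_4$. By eq.~(\ref{diff}) the row telescopes to
\begin{align*}
&-\sigma'u^3+(L\sigma'-\varphi_1'+S_3'-\zeta_3)u^2\\
&+(\tfrac12\sigma'^2+\theta'+L\varphi_1'-\tfrac12\varphi_2'-\tfrac12\sigma_4'+\tfrac32\zeta_2\sigma')u .
\end{align*}
Adding these contributions and that of $B$, we obtain the collinear pole for arbitrary spin,
\begin{equation}\label{coll}
\begin{aligned}
\mathcal X(-1+\epsilon,z')={}&u^5+\tfrac32Lu^4+\left[\tfrac12L^2+\tfrac12\zeta_2-2\sigma'\right]u^3\\
&+\left[L\sigma'-\tfrac32\varphi_1'+2S_3'+\zeta_2L-\tfrac34\zeta_3\right]u^2\\
&+\big[\tfrac12\sigma'^2+\theta'+2L\varphi_1'-\tfrac52\varphi_2'-\sigma_4'\\
&\qquad+\tfrac12\zeta_2(\sigma'-L^2)+\tfrac12\zeta_3L+\tfrac{87}{16}\zeta_4\big]u+O(1).
\end{aligned}
\end{equation}
At fixed spin one sets $z'=n-\epsilon$ and expands further.

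\subsection{Reflection Symmetry}

M\"obius invariance relates different spins at special values of $\nu$. This is the classical equivalence between representations of $SL(2,\mathbb C)$ at integer points~\cite{GGV}. The eigenfunctions are~\cite{Lipatov}
\[
\Psi_{h,\tilde h}=\left(\frac{\rho_{12}}{\rho_{10}\rho_{20}}\right)^{h}\left(\frac{\rho^*_{12}}{\rho^*_{10}\rho^*_{20}}\right)^{\tilde h},\qquad h=z+1,\quad\tilde h=-z' .
\]
For positive half-integer $h$ they satisfy
\[
\partial_{\rho_0}^{\,2h-1}\Psi_{1-h,\tilde h}=\frac{\Gamma(h)}{\Gamma(1-h)}\,\Psi_{h,\tilde h},
\]
and the constant is nonzero. The three-loop kernel is M\"obius invariant~\cite{CH} and does not involve $\rho_0$, so the two functions have the same eigenvalue.

Outside the strip of convergence the action of the kernel is defined by continuation in $\nu$, which discards power divergences. This operation commutes with differentiation unless a logarithmic divergence occurs. Here the eigenfunctions contribute half-integer powers of each vanishing $\rho_{ij}$ and $\rho_{ij}^*$, while the kernel contributes integer powers and logarithms. No logarithmic divergence can therefore occur, and for integer spin
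\begin{equation}\label{refl}
\chi_2(z,z')=\chi_2(-1-z,z'),\qquad z\in\mathbb Z+\tfrac12,\quad z'\ge z\ge-\tfrac12 .
\end{equation}
This reflection exchanges $n$ and $|\Delta|$.

The function $\mathcal X$ has the same symmetry. Each of $S_1,S_3,S_5,\sigma_4,\varphi_k$ takes equal values at the half-integers $z$ and $-1-z$. Indeed, by its recursion and induction on $k$, the difference of the two values changes at most by a sign under $z\to z-1$, and it vanishes at $z=-\frac12$. Since $X$ is even under the reflection and $r$ is odd, $J$ is odd. The additional rows in $U(-1-z,z')$ have first arguments $-z,-z+2,\dots,z-1$, and they cancel in pairs.

\subsection{Odd Conformal Spin}

We now prove that $\chi_2=8\mathcal X$ for every odd $n$. The input is eqs.~(2.3)--(2.8) of Ref.~\cite{PS}, which state that $\chi_2=8(B+E+\mathcal L)$. The first new term is
\begin{equation}\label{E}
E=\sum_{w=z,z'}\sum_{b=0}^3(-1)^bb!\sum_{t\ge0}(-1)^t\,\frac{h_b(t)-h_b(t+n)}{(w+1+t)^{b+1}},
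\end{equation}
with
\begin{gather*}
h_3=\tfrac14S_1,\qquad h_2=\tfrac14(S_1^2-3S_2-2S_{-2}),\\
h_1=\tfrac23S_1^3-S_1S_2+\tfrac{17}6S_3+S_{1,-2}+\tfrac32S_{-3}+\zeta_2S_1 .
\end{gather*}
The coefficient $h_0$ is a combination of harmonic sums of weight four, whose explicit form we do not need. With $V=\sigma-\sigma'$ the second term is
\begin{equation}\label{L}
\mathcal L=-\mu\chi_0V+\beta\chi_0+\gamma V+\text{rational}.
\end{equation}
The rational part vanishes at infinity and cancels the poles at $z=0,\dots,n-1$. To write the coefficients, let $q=0,\dots,n-1$, $p=n-1-q$, $P_a=S_a(p)$, $Q_a=S_a(q)$ and $H=S_1(\max(p,q))$. Then
\begin{align*}
\mu&=\sum_q\frac{H}{z-q},\qquad
\gamma=\sum_q\left[\frac{P_2+Q_2-(P_1-Q_1)^2}{z-q}+\frac{P_1-Q_1}{(z-q)^2}\right],\\
\beta&=\sum_q(-1)^q\left[\frac{c_1+H(Q_{-2}-P_{-2})}{z-q}+\frac{c_2}{(z-q)^2}+\frac{2(P_1-Q_1)}{(z-q)^3}\right],\\
c_1&=(3Q_1-2P_1)P_2-(3P_1-2Q_1)Q_2\\
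&\quad+2(P_{1,-2}-Q_{1,-2})+2(P_3-Q_3)-P_{-3}+Q_{-3},\\
c_2&=P_1Q_1+2(P_2+Q_2)-(P_1-Q_1)^2 .
\end{align*}

The difference $R=\chi_2/8-\mathcal X$ is symmetric in $z,z'$ and obeys eq.~(\ref{refl}). It has properties (i) and (ii), because $E$ and $\mathcal L$ have them. We show that $R=0$ in four steps. The sign $\simeq$ means equality of polar parts at fixed $n$.

\medskip\noindent\textbf{Step 1.} \textit{For $n\ge3$, $\Box R$ has no poles at $z\le-2$.}

At $z=-1-\ell$ each polar coefficient of $E$ is a function of $\ell$ plus a function of $M=n+\ell$, so $\Box$ removes it. For $\mathcal L$ we need the action of $\Box$ on $\gamma$, $\mu$ and $\beta$. Define
\begin{gather*}
\lambda=\sum_q\frac1{z-q}=S_1(-1-z)-S_1',\\
\kappa=\sum_q\frac{(-1)^q}{(z-q)^2}=\sigma(-1-z)+\sigma' .
\end{gather*}
At $z=q+\epsilon$ we have $\lambda=u+Q_1-P_1-(Q_2+P_2)\epsilon+\dots$. Comparing poles gives
\begin{equation}\label{gamma}
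3\gamma=\sum_q(z-q)^{-3}-\lambda^3,\qquad \Box\gamma=2rr'\bar\lambda ,
\end{equation}
where we used $\lambda(z+s,z'+t)=\bar\lambda+\frac12(sr-tr')$.

Next let $z+z'=2k+1$. Under $\delta'$ the residues of $\mu$ change by $r(2k+1-q)$ for $q\le k$, and two new poles appear at $q=2k+1$ and $q=2k+2$. Partial fractions give
\begin{equation}\label{dmu}
\delta'\mu=r'\Big[\sum_{q=0}^k\frac1{z-q}-2S_1(2k+1)+S_1(k)\Big].
\end{equation}
Return to $n=2c+1$, write $\mu^{st}=\mu(z+s,z'+t)$, and put
\[
a=\frac12\Big(\sum_{q=-1}^{c-1}+\sum_{q=1}^{c}\Big)\frac1{z-q}-2S_1(n)+S_1(c)+\frac1n .
\]
Then $a-a'=\bar\lambda$. Eq.~(\ref{dmu}) and the antisymmetry of $\mu$ give
\begin{equation}\label{boxmu}
\Box\mu=rr'\,\frac{X+X'}{X'-X},\qquad \sum_{s,t}t\mu^{st}=2r'a,\qquad \sum_{s,t}s\mu^{st}=-2ra' .
\end{equation}
The first of these relations is the pole coefficient found in Ref.~\cite{PYS}. The last identity we need is
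\begin{equation}\label{boxbeta}
\Box\beta=rr'\,(3\bar\kappa-xa-x'a'-x-x').
\end{equation}
Both sides are rational and symmetric, and vanish at infinity. It suffices to compare their poles at $z=-1,0,\dots,c$.

At $z=q+\epsilon$ with $1\le q\le c$, only the terms that depend on both $p$ and $q$ survive in $\Box\beta$. The terms $3(Q_1P_2-P_1Q_2)$ in $c_1$ and $3P_1Q_1$ in $c_2$ give the polar part of $-3(-1)^qrr'u^2$, which is that of $3rr'\bar\kappa$. The term with $H$ has residue $H[\sigma(q)-\sigma(p)]$. It gives $-rr'xu$ for $q<c$ and zero for $q=c$, in agreement with $-rr'(xa+x'a')$.

The remaining points are $z=q-1+\epsilon$ with $q=0,1$. Only the shift $z\to z+1$ is singular there. Let $\bar P_a=\bar S_a(n-q)$. Taking the difference of the coefficients of $\beta$ at $p=n-q\pm1$ gives
\[
\Box\beta\simeq(-1)^qr'\left[2u^3+(3q-2\bar P_1)u^2-(4q+2\bar P_2-\bar P_{-2})u\right]+r'x'(\bar P_1-1)u .
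\]
The right side of eq.~(\ref{boxbeta}) has the same polar part, because at these points
\begin{align*}
r&=u-(-1)^q-\epsilon+\dots,\qquad rx=(-1)^q(1-u^2)+\dots,\\
\bar\kappa&=(-1)^q(\tfrac12u^2+\bar P_{-2})+\tfrac12+\dots,\qquad a'=-\bar P_1+\dots,\\
2a&=u+1-4\bar P_1+\left[(-1)^q-4\bar P_2-4\bar P_{-2}\right]\epsilon+\dots .
\end{align*}
This proves eq.~(\ref{boxbeta}).

The shifted values of $\chi_0$ and $V$ are $\bar\chi_0-\frac12(sr+tr')$ and $\bar V-\frac12(srx-tr'x')$. Inserting eqs.~(\ref{gamma}), (\ref{boxmu}) and (\ref{boxbeta}) in eq.~(\ref{L}), we find at $z\le-2$
\begin{equation}\label{boxL}
\Box\mathcal L\simeq rr'\Big[\frac{X+X'}{X-X'}\,\bar\chi_0\bar V+3(\bar\lambda\bar V+\bar\kappa\bar\chi_0)-(x+x')\bar\chi_0\Big].
\end{equation}
Finally, at every negative integer $z=-1-\ell$,
\begin{equation}\label{T}
\lambda V+\kappa\chi_0\simeq\varphi_1+\chi_0(\sigma+\sigma').
\end{equation}
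The singular terms that contain $z'$ are the same on both sides. By eq.~(\ref{polel}) the others equal $(-1)^\ell[s_1u^2+(s_2+s_{-2}-\frac12\zeta_2)u]$ on both sides. Averaging eq.~(\ref{T}) over the four shifts turns eq.~(\ref{boxL}) into the polar part of eq.~(\ref{wave}). This completes Step 1.

\medskip\noindent\textbf{Step 2.} \textit{The pole of $R$ at $z=-1$ is at most simple.}

At $z=-1-\ell+\epsilon$ write $\mu=\mu_0+\mu_1\epsilon+\dots$ and $\gamma=\gamma_0+\dots$. Eqs.~(\ref{E}) and (\ref{L}) give
\begin{equation}\label{ELpole}
\begin{aligned}
(-1)^\ell(E+\mathcal L)={}&\tfrac32[S_1(M)-s_1]u^4+[2h_2(\ell)-2h_2(M)-\mu_0]u^3\\
&+\big[h_1(M)-h_1(\ell)+(S_1(M)+s_1)\mu_0-\mu_1+\gamma_0\big]u^2+O(u).
\end{aligned}
\end{equation}
Take $\ell=0$ and evaluate all sums at $n$. Eq.~(\ref{gamma}) gives $\gamma_0=\frac13(S_1^3-S_3)$. Induction on $n$ with eq.~(\ref{dmu}), starting from $\mu=0$ at $n=1$, gives
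\[
\mu_0=-S_1^2-S_{-2},\qquad \mu_1=-2S_1S_2-2S_{1,-2}-S_{-3}-S_3 .
\]
Hence
\begin{align*}
E+\mathcal L={}&\tfrac32S_1u^4+(\tfrac12S_1^2+\tfrac32S_2+2S_{-2})u^3\\
&+(S_1S_2-S_1S_{-2}+\tfrac72S_3+3S_{1,-2}+\tfrac52S_{-3}+\zeta_2S_1)u^2+O(u).
\end{align*}
Eq.~(\ref{coll}) at $z'=n-\epsilon$, together with eq.~(\ref{integer}), gives the same expansion for $\mathcal X-B$.

\medskip\noindent\textbf{Step 3.} \textit{At fixed $\ell$, the coefficients of the poles of $R$ of order two and higher tend to zero as $n\to\infty$.}

The polar coefficients of $F(z',z)$ and $U$ tend to zero, so only eq.~(\ref{Fpole}) remains on the side of $\mathcal X$. On the other side we use
\[
\mu-S_1(n)\lambda\;\to\;-\int_0^1\frac{dy}y\,\ln\max(y,1-y)=\tfrac12\zeta_2 .
\]
Up to errors of order $1/n$ times powers of $\ln n$, we then have
\begin{gather*}
\mu_0=\tfrac12\zeta_2-L\Lambda,\qquad \mu_1=L(s_2-\zeta_2),\qquad \gamma_0=\tfrac13(\Lambda^3+s_3-\zeta_3),\\
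h_2(M)=\tfrac14L^2-\tfrac12\zeta_2,\qquad h_1(M)=\tfrac23L^3-\tfrac12\zeta_2L+\tfrac{19}{12}\zeta_3 .
\end{gather*}
With these values eq.~(\ref{ELpole}) becomes eq.~(\ref{Fpole}) with $S_3'=\zeta_3$.

\medskip\noindent\textbf{Step 4.} \textit{The reflection symmetry forces $R=0$.}

This step parallels the Lorentzian inversion formula~\cite{inv}, in which the enhanced singularities determine the whole function. By Step 1 and property (ii), $\Box R$ is a rational function that vanishes at infinity, with poles only where $XX'=0$. Thus $(XX')^5\Box R=\Pi_n(\Delta^2)$ is a polynomial of degree at most nine in $\Delta^2$.

The product $XX'$ is symmetric under $n\leftrightarrow\Delta$, and $\Box$ is antisymmetric. Eq.~(\ref{refl}) therefore gives $\Pi_n(m^2)=-\Pi_m(n^2)$ for all odd $m,n\ge3$. Interpolating through ten values of $m$, we see that $\Pi$ is an antisymmetric polynomial in $n^2$ and $\Delta^2$. Now
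\[
n^2-\Delta^2=rr'XX',\qquad n^2+\Delta^2=2X+2X'+1,\qquad n^2\Delta^2=(X-X')^2 .
\]
Hence $\Box R=rr'W$, with $W$ a symmetric Laurent polynomial in $X$ and $X'$. By Step 2, $\Box R$ has at most a simple pole at $z=0$ for every odd $n\ge3$, so $W$ contains no negative powers. Decay at large $\Delta$ makes $W$ independent of $\Delta$, and by symmetry it is independent of $n$. So $W=C_1$ is a constant.

The function $\tilde R=R-C_1S_1S_1'$ obeys $\Box\tilde R=0$. Consequently
\[
G(w)=\tilde R(z,w+1)-\tilde R(z,w-1)
\]
is the same function of $w$ for all odd $z+w\ge1$. Taking $z+w$ large shows that $G$ has poles only at integers $w\le0$, and Step 3 shows that they are simple. Eq.~(\ref{refl}) gives $G(-1-w)=-G(w)$ at half-integer $w$. Therefore
\[
[G(w)+G(-1-w)]\tan\pi w
\]
is entire. It is polynomially bounded and tends to zero along a vertical line, so it vanishes. Then $G$ can have poles only at $w=0$ and $w=-1$, and $G=C_2\,r(w)$.

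It follows that $\tilde R-C_2(S_1+S_1')$ is unchanged when either argument is shifted by two. At fixed $n\ge3$ it is periodic, regular over a full period and polynomially bounded, so it is a constant $C_3$. We arrive at $R=C_1S_1S_1'+C_2(S_1+S_1')+C_3$. Since $R\to0$ as $\nu\to\infty$, all three constants vanish. This proves $\chi_2=8\mathcal X$ at every odd spin.

\medskip
The proof never used the explicit form of $h_0$, which leaves a check. At $n=1$, eq.~(\ref{coll}) gives $\mathcal X-B\simeq\frac32u^4+\zeta_2u^2+\zeta_3u$. The simple pole agrees with the value $h_0(1)=-\zeta_3$ that follows from Ref.~\cite{PS}.

\subsection{Even and Complex Conformal Spin}

At fixed real $\nu$ the function $\mathcal X$ is holomorphic for $\mathrm{Re}\,n\ge0$ and grows logarithmically there. By Carlson's theorem in the variable $(n-1)/2$, \textit{it is the only function holomorphic and polynomially bounded in this half-plane that equals $\chi_2/8$ at the odd spins.}

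Analyticity in the conformal spin is the statement that one such function gives the eigenvalue at all integers $n\ge0$. At LO and NLO this is evident from the explicit formulas. The Quantum Spectral Curve of Ref.~\cite{AGS} likewise treats $n$ as a continuous parameter, and the NNLO intercept at arbitrary spin was obtained there by continuation from odd $n$. With this input, eq.~(\ref{main}) is the NNLO eigenvalue at every conformal spin. Since nothing about even spins entered the derivation, the known results at $n=0$ test the input directly.

First, setting $z'=-\epsilon$ in eq.~(\ref{coll}) gives
\begin{equation}
8\mathcal X\big|_{n=0}=\frac8{\epsilon^5}-\frac{16\zeta_2}{\epsilon^3}-\frac{36\zeta_3}{\epsilon^2}-\frac{58\zeta_4}{\epsilon}+O(1).
\end{equation}
This is the complete collinear polar part of the known eigenvalue~\cite{GLS,DFSS}.

Second, the pole at $z=-3+\epsilon$, $z'=2-\epsilon$ probes the denominator $X-X'$. The coefficient of $u^4$ vanishes. The coefficient of $u^3$ receives $\frac34-\zeta_2$ from eq.~(\ref{Fpole}). It receives $-\sigma(2)=\frac34-\frac12\zeta_2$ from $F(z',z)$, and the same amount from the row $j=1$ of $U$. The row $j=0$ adds
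\[
6\sum_{w=3,5,\dots}\frac{r(w)}{w(w+1)-2}=\frac12 .
\]
The total is $\frac{11}4-2\zeta_2$, in agreement with the expansion about $|\Delta|=5$ in eq.~(21) of Ref.~\cite{GLS}.

Third, the Pomeron intercept corresponds to $z=z'=-\frac12$. Summing by hand gives $B\approx65.380$, $F\approx-50.489$ and $U\approx-43.87$. The coefficient of $g^6$ is then $32\mathcal X\approx-2543$, to be compared with the known value $-2543.05$~\cite{GLS,CH}.

\subsection{Maximal Alternation at Three Loops}

The terms $B$ and $F$ have alternation at most one, and so does the summand $J$. However, the series (\ref{U}) runs in steps of two, and this introduces a further alternating sign. Its effect is the term $\frac12\sigma'^2$ in eq.~(\ref{coll}).

Every other term in that equation is a product of sums with positive indices and at most one factor of alternation one. Expanding in $z'=n-\epsilon$ only raises the absolute values of the indices, and the quasi-shuffle product cannot increase the total number of negative indices. Using $S_{-2}^2=2S_{-2,-2}-S_4$, we obtain for every odd $n$
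\begin{equation}\label{alt}
\mathop{\mathrm{Res}}_{z=-1}\chi_2=8S_{-2,-2}(n)+\text{sums of alternation at most one}.
\end{equation}

The first term cannot be removed. Ablinger and Schneider~\cite{AS} proved that harmonic sums, as sequences, obey only the quasi-shuffle relations over the ring generated by rational functions of $n$ and $(-1)^n$. In particular they are linearly independent over that ring. Multiplying by $1-(-1)^n$ shows that they remain independent on the odd integers.

The collinear poles of $\chi_0$ and of eq.~(\ref{nlo}) have alternation zero and one. Alternation two thus first appears in these poles at NNLO. This is consistent with the observations of Ref.~\cite{P} at individual spins, where $S_{-2,-2}(n)$ is just a rational number. But an ansatz for the full spin dependence cannot be restricted to sums of alternation one.

\section{Conclusion and Discussions}

We obtained the NNLO singlet BFKL eigenvalue of planar $\mathcal N=4$ SYM as one function of $\nu$ and of complex conformal spin. Eq.~(\ref{main}) has the same number of terms at every spin. Its only ingredient beyond harmonic sums of alternation one is the double series $U$. This series is responsible both for the failure of hermitian separability found in Ref.~\cite{PYS} and for the sum of alternation two in eq.~(\ref{alt}).

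The equality at all odd spins, the uniqueness of the continuation and the appearance of alternation two are derived from the published three-loop results and M\"obius invariance. At even $n\ge2$ the formula relies in addition on analyticity in the spin. We tested that property at $n=0$ on two poles and on the intercept, but we have not reduced eq.~(\ref{main}) term by term to the expression of Ref.~\cite{GLS}. A direct derivation of the analyticity from the kernel of Ref.~\cite{CH} would remove the remaining assumption.

The wave equation (\ref{wave}) is considerably simpler than the eigenvalue itself. After multiplication by $X-X'$ its source is a finite sum of products of sums of weight at most three. This suggests looking for the four-loop eigenvalue at general spin through its source.

\end{document}
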